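\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Ee}{\mathcal{E}}
\newcommand{\subr}{\textsc{$\pi$-sub-reconf}}
\newcommand{\delr}{\textsc{$\pi$-del-reconf}}
\newtheorem{fact}{Fact}

\title{On the Parameterized Complexity of Reconfiguration for All Hereditary Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We classify the complexity of reconfiguring induced subgraphs with a
hereditary property $\pi$. The task is to turn one vertex set into another
by at most $\ell$ additions and deletions of vertices, so that every set
along the way has at least $k$ vertices and induces a graph in $\pi$.
Mouawad, Nishimura, Raman, Simjour, and Suzuki obtained $W[1]$-hardness in
$k+\ell$ for properties that satisfy two closure conditions and whose
underlying subset problem is itself hard.

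We remove all of these hypotheses. Unless $\pi$ is finite or contains every
graph (two polynomial-time cases), the problem is $W[1]$-hard parameterized
by $k+\ell$, and its deletion version is $W[1]$-hard parameterized by
$\ell$, by a reduction from {\sc Clique} that is linear in the parameter.
Parameterized by $k$ alone, the problem is XNLP-hard for $\ell$ in unary,
XNL-hard for $\ell$ in binary, and XL-hard when the length is unbounded; in
the last case it is also PSPACE-hard. For decidable $\pi$, the subgraph
problem is complete for each of the four parameterized classes.
\end{abstract}

\section{Introduction}

In a reconfiguration problem we are given two feasible solutions and asked
to connect them by small changes without ever losing feasibility. Many of
the standard examples arise from a hereditary graph property $\pi$. In the
{\em subset version}, a solution is a set of at least $k$ vertices that
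induces a graph in $\pi$. In the {\em deletion version}, it is a set of at
most $k$ vertices whose removal leaves such a graph. A step adds or deletes
one vertex, and $\ell$ bounds the number of steps.

The underlying optimization problems are understood for all $\pi$ at once.
Lewis and Yannakakis~\cite{LY80} proved that they are NP-hard whenever $\pi$
is {\em proper}, that is, has arbitrarily large members and omits some graph.
Khot and Raman~\cite{KR02} showed that, for decidable $\pi$, finding $k$
vertices that induce a graph in $\pi$ is $W[1]$-hard if $\pi$ contains all
edgeless graphs or all cliques but not both, and is fixed-parameter
tractable otherwise.

For reconfiguration, the closest general result is the hardness theorem of
Mouawad, Nishimura, Raman, Simjour, and Suzuki~\cite{MNRSS}. They assume
that $\pi$ is closed under disjoint union and contains certain graphs
obtained by gluing copies of a forbidden graph. They then reduce the problem
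of Khot and Raman to the subset version parameterized by $k+\ell$, and to
the deletion version parameterized by $\ell$. This yields no hardness when
$\pi$ contains all edgeless graphs and all cliques, as is the case for
cographs and for chordal, interval, split, and perfect graphs; they treat
cliques and cluster graphs by a separate construction.

Stronger results are known for individual properties. PSPACE-completeness
has been shown for independent sets~\cite{HD05,IDHPSUU11},
cliques~\cite{IOO15}, and feedback vertex sets~\cite{BHKMS23}, and for
several properties that are not hereditary~\cite{HIMMNSSV20}. For
independent sets, Bodlaender, Groenland, and Swennenhuis~\cite{BGS21},
partly in work with Nederlof~\cite{BGNS21}, determined how the
parameterized complexity depends on the way in which $\ell$ is given. The
survey~\cite{BMNS22} covers further work.

We show that their classification of the independent set case holds for
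{\em every} proper hereditary property. Table~\ref{tab-results} lists the
results. The hardness statements need no other assumption on $\pi$, not
even decidability, and properties that are not proper give polynomial-time
problems. Moreover, for decidable proper $\pi$, the subset version can be
solved in time $f(k+\ell)n^{o(k+\ell)}$ if and only if {\sc $t$-Clique} can
be solved in time $f(t)n^{o(t)}$. This equivalence is unconditional, so it
is unaffected by the reported refutations of the Exponential Time
Hypothesis (see~\cite{KPSXZ26}).

\begin{table}
\centering
\caption{Results for every proper hereditary property. For decidable $\pi$,
the subset version is complete for the class in each of the first four rows.}
\label{tab-results}
\begin{tabular}{l|l|l|l|l}
Version & Length bound & Parameter & Hard for & Proof\\ \hline
subset & given & $k+\ell$ & $W[1]$ & Theorem~\ref{thm-short}\\
subset & unary & $k$ & XNLP & Theorem~\ref{thm-long}\\
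subset & binary & $k$ & XNL & Theorem~\ref{thm-long}\\
subset & none & $k$ & XL & Theorem~\ref{thm-reach}\\
deletion & given & $\ell$ & $W[1]$ & Theorem~\ref{thm-short}\\
both & none & none & PSPACE & Theorem~\ref{thm-reach}
\end{tabular}
\end{table}

Our main tool is a {\em frame}, a gadget that makes $\pi$ behave almost like
independence on any graph with a bounded number of colours
(Section~\ref{sec-frame}). It rests on a lemma that produces any number of
vertices among which no single adjacency can be changed without leaving the
property. For two vertices, this is close to the critical edges of Roth,
Schmitt, and Wellnitz~\cite{RSW20} and Focke and Roth~\cite{FR24}, who
combined such edges with vertex duplication to prove hardness of counting. A
related notion for infinite graphs is induced saturation~\cite{BGJMS25}.

The simulation is only approximate, since $\pi$ may tolerate a few misplaced
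vertices. Sections~\ref{sec-short} and~\ref{sec-reach} give constructions
that withstand such vertices. When $\ell$ is large but bounded, misplaced
vertices can also save steps, and the savings accumulate. In
Section~\ref{sec-long} we show that there is an optimal periodic way of
saving steps, and we build it into the instance.

\section{Preliminaries}

Graphs are finite, simple, and undirected. A {\em property} is a class of
graphs closed under isomorphism, and it is {\em hereditary} if it is closed
under taking induced subgraphs. A {\em blow-up} of a graph replaces each
vertex by zero or more {\em copies}, two copies being adjacent exactly when
their originals are. The number of copies of a vertex is its {\em
multiplicity}. We write $H\oplus uv$ for the graph obtained from $H$ by
changing the adjacency of the pair $uv$.

We use the problem names of Mouawad et al.~\cite{MNRSS}.

\begin{definition}
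In \subr$(G,S,T,k,\ell)$, a set $X\subseteq V(G)$ is {\em feasible} if
$|X|\ge k$ and $G[X]\in\pi$. In \delr$(G,S,T,k,\ell)$, it is feasible if
$|X|\le k$ and $G-X\in\pi$. A {\em reconfiguration sequence} is a sequence
of feasible sets in which each {\em step} adds or deletes one vertex. In
both problems $S$ and $T$ are promised to be feasible, and the question is
whether a reconfiguration sequence of at most $\ell$ steps leads from $S$ to
$T$. The {\em unbounded variants} omit $\ell$.
\end{definition}

A problem with input size $n$ and parameter $p$ is in XL (respectively, XNL)
if it can be decided deterministically (respectively, nondeterministically)
in space $f(p)\log n$, where $f$ always denotes some computable function. It
is in XNLP if it has a nondeterministic algorithm that meets this space
bound and runs in time $f(p)n^{O(1)}$~\cite{BGS21,EST15}. Our hardness
results for these classes use parameterized reductions computable in space
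$f(p)+O(\log n)$, which are in particular FPT reductions. We also use the
$W[1]$-completeness of {\sc $t$-Clique}.

Taking complements of vertex sets gives the following fact.

\begin{fact}\label{fact-dual}
For $V=V(G)$, the instances \subr$(G,S,T,k,\ell)$ and
\delr$(G,V\setminus S,V\setminus T,|V|-k,\ell)$ are equivalent.
\end{fact}

If the members of $\pi$ have bounded size, there are only polynomially many
feasible sets. If $\pi$ contains every graph, the distance from $S$ to $T$
is the size of the symmetric difference $S\triangle T$.

\begin{fact}\label{fact-easy}
If $\pi$ is not proper, both problems and their unbounded variants can be
solved in polynomial time.
\end{fact}

By Ramsey's theorem, a proper hereditary property contains all edgeless
graphs or all cliques. Complementing the edges of $G$ and of every graph in
$\pi$ leaves the feasible sets unchanged.

\begin{fact}\label{fact-ramsey}
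To prove hardness for all proper hereditary properties, it suffices to
consider those that contain all edgeless graphs.
\end{fact}

\section{Membership Results}

The upper bounds are routine extensions of those for independent
sets~\cite{BGS21}. We begin with a normal form, obtained by the exchange
argument that relates additions and deletions to token jumping~\cite{KMM12}.

\begin{lemma}\label{lem-normal}
Consider an instance of \subr\ with $\pi$ hereditary. If $|S\cap T|\ge k$,
the distance from $S$ to $T$ is $|S\triangle T|$. Otherwise, if $T$ is
reachable from $S$, then some shortest sequence deletes vertices until $k$
remain, continues through sets of size $k$ or $k+1$ to a $k$-subset of $T$,
and then only adds vertices.
\end{lemma}

\begin{proof}
In the first case we pass through $S\cap T$. In the second, we take a
shortest sequence with the least sum of set sizes. Suppose that it adds $u$
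to a set $X$ and immediately deletes $v$. Then $u\ne v$, and $|X|=k$, as
otherwise we could exchange the two steps. Hence every interior local
maximum of the size equals $k+1$. There is at least one such maximum, since
otherwise the smallest set would be contained in $S\cap T$. \qed
\end{proof}

\begin{theorem}\label{thm-member}
Let $\pi$ be decidable and hereditary. Parameterized by $k$, \subr\ is in
XNLP for unary $\ell$ and in XNL for binary $\ell$, and its unbounded
variant is in XL. Parameterized by $k+\ell$, it has an FPT reduction to {\sc
$\lfloor\ell/2\rfloor$-Clique}.
\end{theorem}

\begin{proof}
We guess the middle part of the sequence in Lemma~\ref{lem-normal} one set
at a time, counting its at most $2n^{k+1}$ steps. This proves the first two
claims. For the unbounded variant, we replace $S$ and $T$ by $k$-subsets and
run Reingold's logarithmic-space connectivity algorithm~\cite{R08} on the
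feasible sets of size $k$ or $k+1$.

For the last claim we may assume that $|S\cap T|<k$ and
$|S\triangle T|\le\ell$, so that $|S\cup T|<k+\ell$. A sequence of at most
$\ell$ steps uses $w\le\ell/2$ other vertices. We list all extensions of
$G[S\cup T]$ by $w\le\ell/2$ new vertices in which such a sequence exists.
Whether a given extension occurs in $G$ is an instance of {\sc $w$-Clique}:
its vertices are the possible images of each new vertex, and its edges join
compatible choices. We pad each instance with $\lfloor\ell/2\rfloor-w$
universal vertices and take the disjoint union. \qed
\end{proof}

\section{Hardness Results}

In all proofs in this section, $\pi$ is a proper hereditary property that
contains all edgeless graphs, as Fact~\ref{fact-ramsey} permits.

\subsection{Frames}\label{sec-frame}

A family $\mathcal{A}$ of subsets of a finite set {\em shatters} a set $P$ if
every subset of $P$ has the form $A\cap P$ with $A\in\mathcal{A}$.
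Haussler, Littlestone, and Warmuth~\cite{HLW94} proved that if no set of
more than $v$ elements is shattered, then at most $v|\mathcal{A}|$ pairs of
members differ in exactly one element. We also use the theorem of K\H{o}v\'ari,
S\'os, and Tur\'an~\cite{KST54}: for fixed $a$ and $b$, an $n$-vertex graph
with no $K_{a,b}$ subgraph has $o(n^2)$ edges.

\begin{lemma}\label{lem-sensitive}
For every proper hereditary property $\psi$ and every $r\ge2$, there is a
graph $H\in\psi$ with distinct vertices $z_1,\ldots,z_r$ such that
$H\oplus z_iz_j\notin\psi$ for all $i\ne j$.
\end{lemma}

\begin{proof}
We call a non-empty family $\mathcal{G}$ of graphs on a common vertex set
{\em flexible} if, for every $G\in\mathcal{G}$, every set of $r$ vertices
contains a pair $uv$ with $G\oplus uv\in\mathcal{G}$. If the lemma fails,
the members of $\psi$ on any given vertex set form a flexible family. We
show that for every graph $J$, every flexible family on sufficiently many
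vertices has a member with an induced copy of $J$. Then $\psi$ contains all
graphs, a contradiction.

We use induction on $|V(J)|$, the case of one vertex being trivial. Let
$x\in V(J)$, and suppose that $b$ vertices suffice for $J-x$. Let
$\mathcal{G}$ be flexible on $n\ge r$ vertices. By double counting, each
$G\in\mathcal{G}$ has at least $\delta=\binom n2/\binom r2$ pairs $uv$ with
$G\oplus uv\in\mathcal{G}$. Viewed as a family of edge sets, $\mathcal{G}$
therefore shatters a set of at least $\delta/2$ pairs. For large $n$, this
set includes all pairs between two disjoint vertex sets $A$ and $B$ with
$|A|=2^b$ and $|B|=b$. Hence there is a $G_0\in\mathcal{G}$ in which every
subset of $B$ is the neighbourhood in $B$ of some vertex of $A$.

Consider the members of $\mathcal{G}$ that agree with $G_0$ on all pairs not
contained in $B$. Their restrictions to $B$ form a flexible family, so one
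of them has an induced copy of $J-x$ inside $B$. A suitable vertex of $A$
extends this to a copy of $J$. \qed
\end{proof}

Let $\psi$ consist of the graphs all of whose blow-ups are in $\pi$. This
property is hereditary, contains all edgeless graphs, and is contained in
$\pi$, so it is proper. For a constant $r$, we fix $H$ and $z_1,\ldots,z_r$
as in Lemma~\ref{lem-sensitive}. We choose $d$ such that, for all $i\ne j$,
the blow-up of $H\oplus z_iz_j$ with all multiplicities $d$ is not in $\pi$,
and we set $D=rd$.

Let $\Gamma$ be a graph properly coloured with colours $1,\ldots,r$. To form
the {\em framed graph} $G(\Gamma,M)$, we start with a blow-up of $H$ whose
vertices are of two kinds. The {\em frame} $F$ consists of $M$ copies of each
vertex of $H$, and each vertex of $\Gamma$ of colour $i$ serves as a further
copy of $z_i$. We then change the adjacency of every pair that is an edge of
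$\Gamma$. A set $Y\subseteq V(\Gamma)$ is {\em sparse} if $\Gamma[Y]$ has no
$K_{D,D}$ subgraph, induced or not.

\begin{lemma}\label{lem-frame}
Let $G=G(\Gamma,M)$ and $X\subseteq V(G)$.
\begin{enumerate}
\item If $X\setminus F$ is independent in $\Gamma$, then $G[X]\in\pi$.
\item If $G[X]\in\pi$ and $X\cap F$ contains at least $d$ copies of each
vertex of $H$, then $X\setminus F$ is sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $G[X]$ is a blow-up of $H\in\psi$. In the second, a
$K_{D,D}$ would have $d$ vertices of some colour $i$ on one side and $d$
vertices of some colour $j\ne i$ on the other. Together with $d$ frame copies
of each vertex of $H$ other than $z_i$ and $z_j$, they would induce the
excluded blow-up of $H\oplus z_iz_j$. \qed
\end{proof}

\subsection{Short Sequences}\label{sec-short}

As in the reduction of Mouawad et al.~\cite{MNRSS}, the source and target
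will be in conflict, so that temporary vertices are needed to pass between
them. Here we use the length bound to force those vertices to be spread
evenly over prescribed classes.

\begin{theorem}\label{thm-short}
For every proper hereditary $\pi$, there is a polynomial-time reduction from
{\sc $t$-Clique} to \subr\ with $k+\ell=O(t)$. Hence \subr\ parameterized by
$k+\ell$ and \delr\ parameterized by $\ell$ are $W[1]$-hard.
\end{theorem}

\begin{proof}
Given an instance $(G_0,t)$, we set $r=4$, $s=2t$, and $m=9D$. The graph
$\Gamma$ has vertex classes $B_1,\ldots,B_{3s}$. The first $s$ and the last
$s$ classes have $m$ vertices each. Each of the $s$ {\em middle} classes has
$m$ vertices labelled $v$ for every $v\in V(G_0)$.

We join $B_i$ completely to $B_j$ whenever $|i-j|>s$. For $1\le i,j\le t$,
we also join a vertex labelled $v$ in $B_{s+i}$ to a vertex labelled $w$ in
$B_{s+t+j}$ if $i=j$ and $v\ne w$, or if $i\ne j$ and $vw\notin E(G_0)$. The
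first $s$ classes, the next $t$, the following $t$, and the last $s$ form a
proper $4$-colouring. We let $\ell=4sm$, $G=G(\Gamma,\ell+d)$, and
$k=|F|+sm$. The set $S$ consists of $F$ and the first $s$ classes, and $T$
consists of $F$ and the last $s$ classes.

Suppose that $\{v_1,\ldots,v_t\}$ is a clique. We select the vertices
labelled $v_i$ in $B_{s+i}$ and $B_{s+t+i}$, and all vertices outside the
middle classes. For $j=1,\ldots,2s$, we add the selected vertices of
$B_{s+j}$ and then delete those of $B_j$. This takes $\ell$ steps, and every
set is feasible by Lemma~\ref{lem-frame}.

Conversely, consider a sequence of at most $\ell$ steps. Each of its sets
retains $d$ frame copies of every vertex of $H$, so its part in $\Gamma$ is
sparse and has at least $sm$ vertices. Let $Z$ be the set of middle vertices
used by the sequence, and let $Z_j=Z\cap(B_{s+1}\cup\dots\cup B_{s+j})$.
Counting steps gives $2sm+2|Z|\le\ell$, so $|Z|\le sm$.

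For $0\le j\le s$, consider the first set with $D$ vertices in classes of
index greater than $s+j$. By sparsity it has fewer than $D$ vertices in
$B_1\cup\dots\cup B_j$, and it has at most $(s-j)m$ in
$B_{j+1}\cup\dots\cup B_s$. It therefore contains at least $jm-2D$ vertices
of $Z_j$. Reversing the sequence and the order of the classes gives
$|Z\setminus Z_j|\ge(s-j)m-2D$. Thus
\[ jm-2D\le|Z_j|\le jm+2D, \]
and $Z$ has at least $m-4D$ vertices in each middle class. The set $X$
obtained for $j=s$ misses at most $2D$ vertices of $Z$, so it has at least
$m-6D=3D$ vertices in each middle class.

Fix $i\le t$, and let $P=X\cap B_{s+i}$ and $Q=X\cap B_{s+t+i}$. If no label
occurred $D$ times in $Q$, we could greedily split the labels into two
groups, each accounting for at least $D$ vertices of $Q$. One group accounts
for at least $D$ vertices of $P$, and these would form a $K_{D,D}$ with the
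vertices of $Q$ in the other group. So some label $v_i$ occurs at least $D$
times in $Q$. Fewer than $D$ vertices of $P$ can then have a different
label, and $v_i$ occurs at least $D$ times in $P$ as well. For $i\ne j$,
sparsity between $B_{s+i}$ and $B_{s+t+j}$ now forces $v_iv_j\in E(G_0)$.
Hence $G_0$ has a $t$-clique. The claim for \delr\ follows from
Fact~\ref{fact-dual}. \qed
\end{proof}

The reductions in Theorems~\ref{thm-member} and~\ref{thm-short} are both
linear in the parameter, which gives the following.

\begin{corollary}
For every decidable proper hereditary $\pi$, \subr\ has an
$f(k+\ell)n^{o(k+\ell)}$-time algorithm if and only if {\sc $t$-Clique} has
an $f(t)n^{o(t)}$-time algorithm.
\end{corollary}

\subsection{Sequences of Unbounded Length}\label{sec-reach}

A long sequence has time to dismantle the frame. We prevent this by ensuring
that $\Gamma$ never has room for enough vertices to replace it.

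An {\em injective system} over an alphabet $\Sigma$ consists of finite sets
$Q_1,\ldots,Q_s$, its {\em components}, on each of which every letter acts
as a partial injective map. A {\em transition} of a component is a triple
$(x,\sigma,\sigma(x))$, with {\em start} $x$ and {\em end} $\sigma(x)$. A
{\em configuration} is an element of $Q_1\times\dots\times Q_s$, and a {\em
move} applies one letter to all coordinates.

We encode Turing machines by dividing the tape among the components, as in
hardness proofs for automata intersection~\cite{K77,W14}. Let $\mathcal{M}$
be a fixed machine with a read-only input of length $n\ge2$, a work tape of
$s\lceil\log n\rceil$ cells, and a unique accepting configuration, in which
it halts. An element of $Q_i$ records the control state, both head
positions, and the $i$th segment of $\lceil\log n\rceil$ work cells.

The letters are the instructions of $\mathcal{M}$ and an {\em idle} letter
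that acts as the identity. An instruction applies to a record if it is
consistent with the input and the recorded information, and it updates that
information. This action is injective, because an instruction specifies the
old control state, the symbols read, and the head movements. The tuples that
agree on the control state and head positions are the configurations of
$\mathcal{M}$. They are closed under moves and reversed moves, and the
non-idle moves among them are the steps of $\mathcal{M}$. Note that $\Sigma$
does not depend on the input and that $|Q_i|\le s\cdot n^{O(1)}$.

From an injective system we build a graph $\Delta$. For each {\em epoch}
$e\in\mathbb{Z}_4$, it has a {\em guard} $g_e$, two {\em latches} $a_e$ and
$b_e$, and a {\em data vertex} $(e,i,j,\xi)$ for each component $i$, each
$j\in\{1,2,3\}$, and each transition $\xi$ of component $i$. The non-guards
are divided into {\em slots}: one for the $a_e$, one for the $b_e$, and one
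for the data vertices with each value of $(i,j)$. Two vertices are adjacent
if one of the following rules applies.

\begin{description}
\item[Rule 1] Their epochs differ by two.
\item[Rule 2] They are in the same slot and have different epochs.
\item[Rule 3] One is a non-guard of epoch $e$, and the other is $a_{e-1}$ or
$b_{e+1}$.
\item[Rule 4] They are data vertices with the same epoch and different
letters.
\item[Rule 5] They are data vertices of the same component in different
slots, and either they have the same epoch and different transitions, or
they have epochs $e$ and $e+1$ and the transition of the first does not end
where that of the second starts.
\end{description}

We give $(e,i,j,\xi)$ the colour $(e,j,\sigma)$, where $\sigma$ is the letter
of $\xi$. Guards and latches have no neighbours in their own epoch, and
receive any colour of that epoch. This is a proper colouring with
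$r=12|\Sigma|$ colours, and we use this value of $r$ from now on.

A {\em state} is an independent set consisting of two guards and one vertex
from each slot. It has $q=3s+4$ vertices.

\begin{lemma}\label{lem-rigid}
Let $K$ be obtained from a state by removing one vertex $u$, and let $R$ be
the set of vertices outside $K$ with no neighbour in $K$. Then $R$ is a
clique, and $K\cup\{v\}$ is a state for every $v\in R$. In particular,
$|R|\le r$ and every state is a maximal independent set.
\end{lemma}

\begin{proof}
Suppose that $v,v'\in K\cup R$ are distinct non-adjacent vertices in the
same slot. By Rules 2 and 4, they are data vertices with the same epoch and
letter. Since the letter acts as an injective map, their transitions have
different starts and different ends. The set $K$ contains a vertex of the
same component in another slot. By Rules 1 and 5 this vertex is adjacent to
$v$ or $v'$, a contradiction.

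Hence any non-guard in $R$ is in the slot of $u$, and any two of them are
adjacent. If $u$ is not a guard, then $R$ contains no guard, by Rule 1. If
$u$ is a guard and $g_e$ is the guard in $K$, then $R$ is contained in the
edge $\{g_{e-1},g_{e+1}\}$. \qed
\end{proof}

The guards of a state are $g_e$ and $g_{e+1}$ for some $e$, and all its
vertices have epoch $e$ or $e+1$. As $a_e$ is adjacent to $b_{e+1}$, its
latches form one of the three pairs
\begin{equation}\label{eq-pairs}
\{a_e,b_e\},\qquad\{a_{e+1},b_e\},\qquad\{a_{e+1},b_{e+1}\}.
\end{equation}
Each of its data vertices specifies an element of its component, namely the
end of its transition if it has epoch $e$ and the start if it has epoch
$e+1$. By Rule 5 the three vertices of a component agree, so the state
determines a configuration. States that differ in one non-guard determine
the same configuration.

For a move $x\to x'$, let $V_e(x\to x')$ consist of $a_e$, $b_e$, and the
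$3s$ data vertices of epoch $e$ that carry the transitions of the move.

\begin{fact}\label{fact-guard}
The pairs of distinct states with the same non-guards are exactly the pairs
$V\cup\{g_{e-1},g_e\}$ and $V\cup\{g_e,g_{e+1}\}$ with $V=V_e(x\to x')$ for
some move. Their configurations are $x$ and $x'$, respectively.
\end{fact}

Indeed, the common non-guards must lie in a single epoch, where Rules 4 and
5 apply. Given two successive moves, we can pass from
$V_e(x\to x')\cup\{g_e,g_{e+1}\}$ to $V_{e+1}(x'\to x'')\cup\{g_e,g_{e+1}\}$
by replacing first $a_e$, then each data vertex, and finally $b_e$. All
intermediate sets are states. We call this a {\em transfer}.

We now blow up $\Delta$, replacing each vertex by a {\em block} of $m$
copies, where $r$ divides $m$. Copies inherit their colours, except that
each guard block is divided evenly among the colours of its epoch. Let
$\Gamma$ be any properly $r$-coloured graph obtained by adding a set $W$ of
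further vertices and edges incident with them. For a constant $\Theta\ge D$,
we set
\[ \Ee=(q+r)\Theta+|W|,\qquad G=G(\Gamma,\,m+\Ee+\Theta+1),\qquad
k=|F|+k_0, \]
and we require $m>\Ee+\Theta$ and $k_0\ge(q-1)m$. A block is {\em heavy} in
$X\subseteq V(G)$ if $X$ contains at least $\Theta$ of its vertices. We
write $h(X)\subseteq V(\Delta)$ for the set of heavy blocks.

\begin{lemma}\label{lem-trap}
Let $S\supseteq F$ be a feasible set such that $h(S)$ is a state or a state
minus one vertex. Every set $X$ reachable from $S$ satisfies the following.
\begin{enumerate}
\item[(a)] $X$ contains at least $\Theta$ frame copies of each vertex of $H$,
so $X\setminus F$ is sparse.
\item[(b)] $h(X)$ is a state or a state minus one vertex.
\item[(c)] At most $\Ee$ vertices of $X\setminus F$ lie outside the heavy
blocks.
\item[(d)] If $|h(X)|=q-1$, then $X$ misses at most $\Ee$ vertices of the
heavy blocks.
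\end{enumerate}
\end{lemma}

\begin{proof}
We first derive (c) and (d) from (a) and (b). Let $K\subseteq h(X)$ have size
$q-1$. By sparsity, fewer than $D$ vertices of $X$ lie in the blocks adjacent
to any one member of $K$. By Lemma~\ref{lem-rigid} there are at most $r$
other blocks outside $K$, and each of them is heavy or contributes fewer than
$\Theta$ vertices. Adding $|W|$ gives (c), and (d) follows because
$|X\setminus F|\ge(q-1)m$.

The set $S$ satisfies (a) and (b). Suppose that $X$ satisfies all four
conditions and that $X'$ is a feasible set one step away. Since
$|X\setminus F|\le qm+\Ee$ and $|X|\ge k$, the set $X$ misses at most
$m+\Ee$ frame vertices. Thus $X'$ satisfies (a), and $h(X')$ is independent.
If $h(X)$ is a state, then it cannot grow, by maximality. Otherwise it
cannot shrink, by (d) and $m-\Ee>\Theta$, and if it grows then it becomes a
state by Lemma~\ref{lem-rigid}. So $X'$ satisfies (b). \qed
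\end{proof}

\begin{theorem}\label{thm-reach}
For every proper hereditary $\pi$, the unbounded variant of \subr\ is XL-hard
parameterized by $k$, and the unbounded variants of \subr\ and \delr\ are
PSPACE-hard.
\end{theorem}

\begin{proof}
We encode a deterministic machine $\mathcal{M}$ for the given problem, where
$s$ is a function of the parameter for XL and a polynomial in $n$ for PSPACE.
We take $W=\emptyset$, $\Theta=D$, the least permitted $m$, and $k_0=(q-1)m$.
Then $k=O(s^2)$. The sets $S$ and $T$ consist of $F$ and the blocks of
$V_1(x\to x)\cup\{g_0,g_1\}$, where $x\to x$ is the idle move at the initial
and the accepting configuration, respectively. Given $s$, the instance can
be computed in space $O(\log s+\log n)$.

Suppose that $\mathcal{M}$ accepts. We pad its computation with idle moves
at both ends so that the number of moves is $1$ modulo $4$. Alternating the
guard exchanges of Fact~\ref{fact-guard} with transfers leads from $h(S)$ to
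$h(T)$. We carry out each replacement by deleting one block and then adding
another. Every set is feasible by Lemma~\ref{lem-frame}.

Conversely, by Lemma~\ref{lem-trap} a reconfiguration sequence yields a
sequence of states from $h(S)$ to $h(T)$ in which one vertex is replaced at
a time. Hence the initial and accepting configurations are connected by
moves and reversed moves. As $\mathcal{M}$ is deterministic and halts on
acceptance, the set of configurations from which it accepts is closed under
both kinds of move (an observation going back to~\cite{LP82}). So
$\mathcal{M}$ accepts. Fact~\ref{fact-dual} gives the claim for \delr. \qed
\end{proof}

\subsection{Unary and Binary Length Bounds}\label{sec-long}

To simulate a nondeterministic machine, we must choose $\ell$ so that it
rules out even one reversed move. This requires the exact long-run cost of a
move, including any savings that $\pi$ allows. We capture these savings in a
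properly $r$-coloured graph $\Omega$ of constant size. As before, the epoch
of a vertex is the first coordinate of its colour.

The graph $\Omega$ has one {\em plain} vertex of each colour, the eight
latches, and a set $U$ of {\em spare} vertices. It has an edge between any
two vertices whose epochs differ by two, and from each non-plain vertex of
epoch $e$ to $a_{e-1}$ and $b_{e+1}$. Any other pair formed by a spare vertex
and a differently coloured non-plain vertex is {\em optional}, and all
remaining pairs are non-edges.

We choose the optional edges so that the following {\em extension property}
holds. Take any set $Z$ of fewer than $9D$ spare vertices, any colour, and
any choice of optional edges from a new vertex of that colour to $Z$ and the
latches. Then some spare vertex outside $Z$ has that colour and makes that
choice. With sufficiently many spare vertices of each colour, uniformly
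random optional edges have this property with positive probability.

By Dickson's lemma~\cite{D13}, a set of vectors of non-negative integers of
fixed dimension has finitely many minimal elements. We apply this to the
multiplicity vectors of the blow-ups of $G(\Omega,1)$ that are not in $\pi$,
and let $\theta\ge D$ bound all entries of the minimal vectors.

\begin{fact}\label{fact-stable}
If a blow-up of $G(\Omega,1)$ is in $\pi$, it remains in $\pi$ when a
multiplicity is lowered, or when a multiplicity of at least $\theta$ is
raised.
\end{fact}

A {\em load} $y$ assigns a multiplicity to each plain vertex and a
multiplicity of $0$ or $1$ to each spare vertex. Its {\em size} is the sum
of its entries, and $y[e]$ is the sum over the plain vertices of epoch $e$.
A load is {\em admissible} for a pair of latches if, together with $\theta$
copies of each of those latches and of each frame vertex, it gives a blow-up
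of $G(\Omega,1)$ that is in $\pi$. By Lemma~\ref{lem-frame}, an admissible
load cannot have both $y[e]\ge D$ and $y[e+2]\ge D$.

\begin{definition}
An {\em $e$-load} is a load that is admissible for $\{a_e,b_e\}$ and gives
multiplicity at least $\theta$ to every plain vertex of epoch $e$. An {\em
$e$-junction} is a load $y$ that is an $e$-load, an $(e+1)$-load, and
admissible for $\{a_{e+1},b_e\}$; its {\em potential} is
$\Phi(y)=y[e+1]-y[e]$. A {\em passage through $e$ at level $\kappa$} is a
sequence of $e$-loads of size at least $\kappa$ that leads from an
$(e-1)$-junction to an $e$-junction, each step changing one entry by one. In
a {\em chain} of passages, each starts where its predecessor ends.
\end{definition}

\begin{lemma}\label{lem-rate}
There are positive integers $\kappa$, $L$, and $C$, with $L$ divisible by
four, and a rational number $\mu$ such that:
\begin{enumerate}
\item there is a closed chain $\Pi_1,\ldots,\Pi_L$ at level $\kappa$ of total
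length $(2\kappa+\mu)L$, where $\Pi_e$ is a passage through $e$; and
\item for every $k_0$, every chain of $\nu\ge0$ passages at level $k_0$ from
$y$ to $y'$ has total length at least $(2k_0+\mu)\nu+\Phi(y')-\Phi(y)-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
To a passage through $e$ of length $\lambda$ at level $k_0$ from $y$ to $y'$
we assign the integer {\em weight} $\lambda-2k_0+\Phi(y)-\Phi(y')$. We first
show that weights are bounded below. Let $z$ be the first load in the
passage with $z[e+1]\ge D$. Then $z\ne y$ and $z[e+1]=D$, while $z[e-1]$ and
$z[e+2]$ are less than $D$. Hence $z[e]\ge k_0-3D-|U|$, and
\begin{align*}
\lambda&\ge(y[e-1]-D)+(z[e]-y[e])+(z[e]-y'[e])+(y'[e+1]-D)\\
&\ge2k_0-\Phi(y)+\Phi(y')-8D-2|U|.
\end{align*}

The {\em signature} of an $e$-junction consists of $e$ and its entries
outside the plain vertices of epochs $e$ and $e+1$. These entries are less
than $D$, so there are finitely many signatures. We form a digraph on the
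signatures, with an arc wherever some passage, at any level, connects
junctions with those signatures. The arc receives the least weight of such a
passage. The digraph has a cycle: without using spare vertices, we can pass
through $e$ by deleting the plain vertices of epoch $e-1$ and then adding
those of epoch $e+1$. Let $\mu$ be the least mean weight of a cycle. Every
walk decomposes into cycles and a path, so a walk with $\nu$ arcs has weight
at least $\mu\nu-C$ for a constant $C$. Summing the weights along a chain
gives part 2.

For part 1, we take a cycle of mean weight $\mu$ and passages
$\Pi_1,\ldots,\Pi_L$ attaining the weights of its arcs. Each arc advances
the epoch by one, so four divides $L$ and we may assume that $\Pi_e$ passes
through $e$. We can {\em inflate} $\Pi_e$ by adding one to its level and,
throughout the passage, to the multiplicity of a plain vertex of epoch $e$.
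By Fact~\ref{fact-stable} the result is a passage, and its weight and end
signatures are unchanged.

By inflating sufficiently, we give all passages a common level $\kappa$ and
ensure the following for every $e$, with indices taken cyclically: the last
load of $\Pi_e$ is entrywise at least the first load of $\Pi_{e+1}$ on the
plain vertices of epoch $e$, and at most that load on the plain vertices of
epoch $e+1$. The two loads agree elsewhere. We extend $\Pi_e$ to the start of
$\Pi_{e+1}$ by first raising entries of epoch $e+1$ and then lowering
entries of epoch $e$. All new loads are $e$-junctions of size at least
$\kappa$. Each new step raises the potential by one, so the weight is again
unchanged. The potentials cancel around the closed chain, which gives its
length. \qed
\end{proof}

We now describe the reduction. Let $\mathcal{M}$ be a nondeterministic
machine for a problem in XNL or XNLP with parameter $p$. We choose $N$, equal
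to $L$ times a power of two, such that if $\mathcal{M}$ accepts then it can
do so within $N-2$ steps. We can ensure that $N\le n^c$ for some $c$
depending only on $p$, and for XNLP also that $N\le f(p)n^{O(1)}$.

We add $c+1$ counters as components of the injective system of
$\mathcal{M}$, increasing $s$ accordingly. Every letter, including the idle
one, adds one to the $j$th counter modulo $1+jn(c+1)!$. These moduli are
pairwise coprime and their product exceeds $2N$. Let $x^0$ be the initial
configuration with all counters $0$, and let $x^N$ be the accepting
configuration with all counters congruent to $N$.

\begin{fact}\label{fact-net}
If a walk from $x^0$ to $x^N$ has $\nu_+$ moves and $\nu_-$ reversed moves,
then $\nu_+-\nu_-=N$ or $|\nu_+-\nu_-|>N$.
\end{fact}

We use the construction of Section~\ref{sec-reach}. The set $W$ consists of
$U$ and enough copies of each plain vertex of $\Omega$ to realize all loads
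of $\Pi_1,\ldots,\Pi_L$ as subsets of $W$. The vertices of $W$ are joined to
each other and to the latch blocks as in $\Omega$, and to the other blocks
exactly when the epochs differ by two. We call a vertex of $\Gamma$ {\em
plain} if it lies in a guard block or in $W\setminus U$. Thus a plain vertex
of epoch $e$ is adjacent to precisely the vertices of epoch $e+2$, and a
non-plain vertex of epoch $e$ is adjacent to these and to the blocks of
$a_{e-1}$ and $b_{e+1}$, among others.

We set $\Theta=r\theta+9D$, and let $m$ be the least multiple of $r$ greater
than $30r\Ee+C+|\mu|+2\kappa$. We define
\[ k_0=(q-1)m+\kappa,\qquad\Lambda=2k_0+\mu,\qquad
\ell=\Lambda(N-1)+4m+2\kappa+\mu. \]
Let $V_1$ represent the idle move leaving $x^0$, let $V_N$ represent the
idle move entering $x^N$, and let $W_0\subseteq W$ realize the first load of
$\Pi_1$. The set $S$ consists of $F$, $W_0$, and the blocks of
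$(V_1\cup\{g_0,g_1\})\setminus\{b_1\}$. The set $T$ consists of $F$, $W_0$,
and the blocks of $(V_N\cup\{g_N,g_{N+1}\})\setminus\{a_N\}$.

\begin{lemma}\label{lem-complete}
The sets $S$ and $T$ are feasible. If $\mathcal{M}$ accepts, they are joined
by a reconfiguration sequence of $\ell$ steps.
\end{lemma}

\begin{proof}
Suppose that $X\cap W$ realizes an $e$-junction and that the blocks meeting
$X$ belong to one state with guards $g_e$ and $g_{e+1}$. In $\Gamma$, the
guard and data copies in $X$ are adjacent neither to each other nor to the
latch copies in $X$, and they are adjacent to $W$ just as plain vertices
are. They therefore act as extra copies of the plain vertices of epochs $e$
and $e+1$. By \eqref{eq-pairs} and Fact~\ref{fact-stable}, $G[X]\in\pi$. The
same argument applies if $X\cap W$ realizes an $e$-load and the blocks
meeting $X$ belong to a set $V_e(x\to x')\cup\{g_e\}$. In particular, $S$ and
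$T$ are feasible.

If $\mathcal{M}$ accepts, we take $N$ moves from $x^0$ to $x^N$, the first
and last being idle. Starting from $S$, we add the block of $b_1$ and delete
that of $g_0$. For $e=1,\ldots,N$, we perform $\Pi_e$ on $W$, with the index
taken modulo $L$ and with copies of a plain vertex added and deleted in
stack order. If $e<N$, we then add the block of $g_{e+1}$, carry out the
transfer block by block (deleting before adding), and delete the block of
$g_e$. Finally, we add the block of $g_{N+1}$ and delete that of $a_N$.

Every set is of one of the two kinds above and contains $F$, $q-1$ whole
blocks, and at least $\kappa$ vertices of $W$. The number of steps is
$(2\kappa+\mu)N+2(q-1)m(N-1)+4m=\ell$. \qed
\end{proof}

For the converse, consider any reconfiguration sequence $X_0,X_1,\ldots$ from
$S$ to $T$. Lemma~\ref{lem-trap} applies to all of its sets. A time $\tau$ is
a {\em pause} if $h(X_\tau)$ is a state minus a non-guard. A pause still
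determines a pair of guards and a configuration. The first and last times
are pauses, with configurations $x^0$ and $x^N$.

If $\tau$ and $\tau'>\tau+1$ are consecutive pauses, then $h(X_{\tau+1})$
and $h(X_{\tau'-1})$ are states with the same non-guards. If these states
differ, we call $[\tau,\tau']$ a {\em crossing}. By Fact~\ref{fact-guard}, a
crossing is either {\em forward}, performing a move, or {\em backward},
performing a reversed move. The guards and configurations at pauses change
only through crossings. A {\em run} is a maximal sequence of successive
crossings in the same direction.

\begin{lemma}\label{lem-run}
A run of $\nu$ crossings takes at least $\Lambda(\nu-1)+3m$ steps.
\end{lemma}

\begin{proof}
Reversing time if necessary, we assume that the run is forward. We will
extract from it a chain of passages at level $k_0$.

\smallskip\noindent{\em Windows.}
Consider a crossing whose non-guards $V$ have epoch $e$. It contains an
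interval $[\alpha,\beta]$ such that the heavy set is $V\cup\{g_{e-1},g_e\}$
at time $\alpha$, is $V\cup\{g_e,g_{e+1}\}$ at time $\beta$, and is
$V\cup\{g_e\}$ strictly in between. We fix one such {\em window} in each
crossing. Successive windows have successive epochs. By Lemma~\ref{lem-trap},
throughout a window at most $\Ee$ vertices are missing from the blocks of
$V\cup\{g_e\}$, and at most $\Ee+1$ other vertices of $\Gamma$ are present.
Exactly $\Theta$ copies of $g_{e-1}$ are present at time $\alpha$, and
exactly $\Theta$ copies of $g_{e+1}$ at time $\beta$.

\smallskip\noindent{\em Loads.}
A {\em token} is a vertex of $\Gamma$ together with a maximal interval of
time during which it is present. A token is {\em special} if it is
non-plain and is present at some time in a window of the run whose epoch
differs from its own.

At any time in a window of epoch $e$, fewer than $3D$ non-plain tokens of
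other epochs are present. Indeed, those of epochs $e+1$, $e-1$, and $e+2$
are completely joined to the heavy blocks of $a_e$, $b_e$, and $g_e$,
respectively. A special token of epoch $e$ present in this window must also
be present at the end of the preceding window or at the start of the next,
where the same bound applies to it. Hence fewer than $9D$ special tokens are
present at any time in a window.

We map the special tokens to spare vertices, in order of their first
appearance in a window. By the extension property we can do this so that, at
each time in a window, the map is injective on the special tokens present
and preserves their colours, their mutual adjacencies, and their adjacencies
to the latches. We map every other token to the plain vertex of its colour.
Counting images gives a load $y_\tau$ for each time $\tau$ in a window.

In a window of epoch $e$, the size of $y_\tau$ lies between $k_0$ and
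$k_0+2\Ee$. At most $\Ee+1+9D\le2\Ee$ of this total lies outside the plain
vertices of epoch $e$. The guard block alone gives each of those vertices
multiplicity at least $m/r-\Ee\ge29\Ee\ge\theta$.

We claim that $y_\tau$ is an $e$-load. From $X_\tau$ we take the plain
tokens, the special tokens, $\theta$ non-special copies of each of $a_e$ and
$b_e$, and $\theta$ frame copies of each vertex of $H$. These induce a
blow-up of $G(\Omega,1)$ that is in $\pi$. All tokens that are neither plain
nor special have epoch $e$, so counting them only raises entries that are
already at least $\theta$. The claim follows from Fact~\ref{fact-stable}.

\smallskip\noindent{\em Junctions.}
Now let $\beta$ be the end of a window of epoch $e$, and let $\alpha$ be the
start of the next window. A token present throughout $[\beta,\alpha]$ is a
{\em survivor}. Every survivor is plain or special. Let $y^*$ agree with
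$y_\beta$ on the plain vertices of epoch $e$ and with $y_\alpha$ on those of
epoch $e+1$, and let it count the images of survivors elsewhere. We claim
that $y^*$ is an $e$-junction.

Consider the times in $[\beta,\alpha]$ at which the heavy set is a state and
which are adjacent to a pause. The states at these times have guards $g_e$
and $g_{e+1}$, and each differs from the previous one by at most one
replacement. The first has latches $\{a_e,b_e\}$ and the last has latches
$\{a_{e+1},b_{e+1}\}$, so all three pairs in \eqref{eq-pairs} occur. At each
of these times both guard blocks miss at most $\Ee$ vertices, by
Lemma~\ref{lem-trap}(d) at the adjacent pause. They therefore supply
$\theta$ plain vertices of every colour of epochs $e$ and $e+1$. Each of the
two latch blocks has at least $\Theta-9D\ge\theta$ tokens that are not
survivors, and all survivors are present. By Fact~\ref{fact-stable}, $y^*$
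is admissible for all three pairs, as claimed.

Next we walk from $y_\beta$ to $y^*$. Among the $\Theta$ copies of $g_{e+1}$
present at time $\beta$, at least $\theta$ have the same colour. We first
raise the entry of the plain vertex of this colour to its value in $y^*$,
gaining at least $27\Ee$ in size. We then lower the entries that exceed
their values in $y^*$, losing at most $2\Ee$. Finally, we raise the
remaining plain entries of epoch $e+1$. By Fact~\ref{fact-stable}, applied
to $y_\beta$ in the first two phases and to $y^*$ in the third, all these
loads are $e$-loads, and they have size at least $k_0$. Symmetrically, we
walk from $y^*$ to $y_\alpha$ through $(e+1)$-loads of size at least $k_0$.

Along the two walks together, each plain entry of epoch $e$ or $e+1$ changes
monotonically. Every other entry falls to its number of survivors and then
rises. The total length is therefore at most the number of tokens present at
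exactly one of the times $\beta$ and $\alpha$, which is at most
$\alpha-\beta$.

\smallskip\noindent{\em Counting steps.}
Suppose that $\nu\ge2$. We concatenate these walks with the loads $y_\tau$,
omitting repetitions. Between the first and last junctions we obtain a chain
of $\nu-2$ passages at level $k_0$. Each junction has $|\Phi|\le4\Ee$. The
walk into the first junction has length at least $k_0-4\Ee$, since it raises
the plain total of one epoch from at most $2\Ee$ to at least $k_0-2\Ee$. The
same bound holds for the walk out of the last junction. By
Lemma~\ref{lem-rate}, the number of steps from the end of the first window to
the start of the last is at least
\[ \Lambda(\nu-2)-8\Ee-C+2(k_0-4\Ee)\ \ge\ \Lambda(\nu-1)-16\Ee-C-|\mu|. \]
For $\nu=1$ we count no such steps, and the right-hand side is negative.

Between the pause that opens the run and the start of the first window, one
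guard block falls from at least $m-\Ee$ tokens to $\Theta$, and one non-guard
block rises from fewer than $\Theta$ to at least $m-\Ee$. This takes at least
$2m-4\Ee$ steps, and the same holds after the last window. The total is at
least $\Lambda(\nu-1)+4m-24\Ee-C-|\mu|\ge\Lambda(\nu-1)+3m$. \qed
\end{proof}

\begin{theorem}\label{thm-long}
For every proper hereditary $\pi$, \subr\ parameterized by $k$ is XNLP-hard
for $\ell$ in unary and XNL-hard for $\ell$ in binary.
\end{theorem}

\begin{proof}
The objects $H$, $D$, $\Omega$, $\theta$, the constants and passages of
Lemma~\ref{lem-rate}, $W$, and $\Theta$ are chosen in that order and depend
only on $\pi$ and $\mathcal{M}$. Hence $k=O(s^2)$ is bounded by a function
of $p$. The instance can be computed in space $f(p)+O(\log n)$: the residues
of $N$ are found by repeated doubling, and $\ell=(\Lambda L)(N/L)-2(q-3)m$,
where $N/L$ is a power of two. For XNLP we have $\ell\le f(p)n^{O(1)}$, so
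$\ell$ can be written in unary.

If $\mathcal{M}$ accepts, we have a yes-instance by
Lemma~\ref{lem-complete}. Conversely, consider a sequence of at most $\ell$
steps with $\nu_+$ forward crossings, $\nu_-$ backward crossings, and $\rho$
runs. Runs alternate in direction, so $\rho\le2\min(\nu_+,\nu_-)+1$. By
Lemma~\ref{lem-run},
\[ \ell\ \ge\ \Lambda(\nu_++\nu_--\rho)+3m\rho
\ \ge\ \Lambda(|\nu_+-\nu_-|-1)+3m\rho. \]
On the other hand, $\ell<\Lambda(N-1)+5m$ and $\Lambda\ge2m$. With
Fact~\ref{fact-net}, this forces $\rho=1$ and $\nu_+-\nu_-=N$. All crossings
are therefore forward, and they describe an accepting computation of
$\mathcal{M}$. \qed
\end{proof}

Combining Fact~\ref{fact-easy} with Theorems~\ref{thm-member},
\ref{thm-short}, \ref{thm-reach}, and~\ref{thm-long}, we obtain the
classification.

\begin{corollary}
Let $\pi$ be a decidable hereditary property. If $\pi$ is finite or contains
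all graphs, \subr\ can be solved in polynomial time. Otherwise it is
$W[1]$-complete parameterized by $k+\ell$, and parameterized by $k$ it is
XNLP-complete for unary $\ell$, XNL-complete for binary $\ell$, and
XL-complete when the length is unbounded.
\end{corollary}

\section{Conclusions and Directions for Further Work}

We have shown that the hardness of reconfiguration for a hereditary property
depends only on whether the property is proper. The boundary is the one
found by Lewis and Yannakakis~\cite{LY80} for optimization and by Focke and
Roth~\cite{FR24} for counting. In particular, reconfiguration is hard for
every proper property for which finding a solution of size $k$ is
fixed-parameter tractable, and not only for cluster graphs.

Our results do not classify \delr\ parameterized by the size of the deletion
set, where the behaviour is different: the problem is fixed-parameter
tractable for forests and for properties with finitely many forbidden
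induced subgraphs~\cite{MNRSS}. Nor do we determine the exact class of
\delr\ parameterized by $\ell$ beyond $W[1]$-hardness.

The reduction for sequences of unbounded length increases the parameter
quadratically, and we do not know whether a linear reduction exists for
every property. It would also be interesting to find a similar
classification for token sliding, where complementing the graph changes the
permitted steps.

\end{document}
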